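\documentclass[12pt,reqno]{amsart}
\usepackage[hmarginratio={1:1},scale=0.8]{geometry}
\usepackage{amssymb,enumerate}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\K}{\mathcal K}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dv}{div}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{coro}[lemma]{Corollary}
\newtheorem{conjecture}[lemma]{Conjecture}

\title[The Gaussian Minkowski problem in high and infinite dimensions]{On the Gaussian Minkowski problem in high and infinite dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove a Minkowski theorem on Wiener space. Gaussian surface area measure, divided by Gaussian volume, is a bijection from the convex sets of positive measure and finite perimeter onto all finite Borel measures on the unit sphere of the Cameron--Martin space. The proof rests on a H\"older stability estimate whose constants do not depend on the dimension. As an application, we give an asymptotically necessary and sufficient condition for solving the non-normalized Gaussian Minkowski problem with concentrated data. For every density of entropy $o(n)$ on $S^{n-1}$, the critical total mass is $1/\sqrt\pi+o(1)$.
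\end{abstract}
\maketitle

\section{Introduction}

Minkowski's theorem identifies convex bodies in $\R^n$, up to translation, with the centered measures on the sphere that are not carried by a great subsphere. Its quantitative forms, due to Diskant and to Hug--Schneider \cite{HS} (see also \cite{Sch}), have exponents and constants that deteriorate with $n$. The theorem itself cannot be stated in infinite dimensions, where there is no Lebesgue measure.

Gaussian measure has no such limitation. Its isoperimetric inequality and Ehrhard's inequality do not involve the dimension, and both hold on Wiener space. The corresponding Minkowski problem was posed by Huang--Xi--Zhao \cite{HXZ}. The Gaussian surface area measure of a convex set $K\subset\R^n$ with Gauss map $\nu_K$ is
\begin{equation}\label{SK}
S_K(\eta)=(2\pi)^{-n/2}\int_{\nu_K^{-1}(\eta)}e^{-|x|^2/2}\,d\mathcal H^{n-1}(x).
\end{equation}

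\textbf{The Gaussian Minkowski problem.} Which finite measures $\mu$ on the unit sphere are of the form $S_K$, and how far does $\mu$ determine $K$?

In \cite{HXZ}, uniqueness was proved among bodies of Gaussian volume at least $1/2$. Existence was proved for even data, either up to a constant factor or under the condition $|\mu|<1/\sqrt{2\pi}$. Feng--Liu--Xu \cite{FLX} treated non-even data. Chen--Hu--Liu--Zhao \cite{CHLZ} classified the planar solutions with constant data and used this to produce solutions of small volume. For higher dimensions see \cite{IM,Tang,Hu}, and for other measures \cite{Liv,KL,LLT}. By results of Ball \cite{Ball} and Nazarov \cite{Naz}, the largest possible mass of $S_K$ has order $n^{1/4}$. It was pointed out in \cite{CHLZ} that solvability must therefore be governed by a nonlinear condition, of a kind not met in the homogeneous Minkowski problems.

These works take place in a fixed dimension, and their existence proofs rely on bounds for the support function. No such bounds survive as $n\to\infty$, since a ball of Gaussian volume $1/2$ has radius about $\sqrt n$. In infinite dimensions the support function may carry no information at all. For instance, the convex set $\{\sum_i(x_i^2-1)/i\le0\}$ has positive Gaussian measure and lies in no half-space. We show that a complete Minkowski theorem holds nonetheless.

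Let $\gamma$ be the standard Gaussian measure on $\R^{\mathbb N}$, which is a model for every infinite-dimensional abstract Wiener space. Let $\Sp$ be the unit sphere of $\ell^2$. Denote by $\K$ the class of convex Borel sets of positive measure and finite Gaussian perimeter, two sets being identified if they differ by a null set. For $K\in\K$, let $S_K$ be the image of the perimeter measure under the outer unit normal (see Section \ref{sec:pre}), and put
\[
\mu_K=\frac{S_K}{\gamma(K)}.
\]
A convex set in $\R^n$ is identified with the cylinder over it, and then $S_K$ is given by \eqref{SK}. Our sets need not be bounded or contain the origin.

\begin{theorem}[Minkowski theorem on Wiener space]\label{thm:main}
The map $K\mapsto\mu_K$ is a bijection from $\K$ onto the set of all finite Borel measures on $\Sp$. Measures on $S^{n-1}$ correspond to convex sets in $\R^n$.
\end{theorem}

We write $K(\mu)$ for the inverse map. In $\R^n$, such normalized solutions come from minimizing $\int h_K\,d\mu-\log\gamma(K)$; compare \cite{HXZ,FLX}. On Wiener space this functional can be identically infinite, so it gives neither existence nor uniqueness. We obtain both from the next estimate. Let
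\[
d(\mu,\mu')=\sup\Big\{\int f\,d(\mu-\mu'):\ |f|\le1,\ \Lip(f)\le1\Big\}
\]
be the bounded Lipschitz distance, which metrizes weak convergence on $\Sp$.

\begin{theorem}[Dimension-free stability]\label{thm:stab}
For every $M\ge1$ there is a constant $C_M$, depending only on $M$, such that all $K,L\in\K$ with $|\mu_K|,|\mu_L|\le M$ satisfy
\[
\gamma(K\triangle L)\le C_M\,d(\mu_K,\mu_L)^{1/9}.
\]
\end{theorem}

In particular, the same inequality holds in every $\R^n$, with no assumption on symmetry, smoothness, inradius or diameter. We do not expect the exponent to be optimal. To our knowledge, neither an infinite-dimensional existence and uniqueness theorem nor a dimension-free stability estimate was known for this problem.

For the equation $S_K=\mu$ we obtain the following. Let $\kappa_n$, $n\ge2$, be the Gaussian perimeter of the centered ball of radius $\sqrt{n-1}$ in $\R^n$. These numbers decrease from $\kappa_2=e^{-1/2}$ to $1/\sqrt\pi$; see \cite{Stone}.

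\begin{theorem}\label{thm:non}
Let $\mu$ be a nonzero finite Borel measure on $\Sp$.
\begin{enumerate}
\item For every $v\in(0,1)$ there is exactly one $K\in\K$ with $\gamma(K)=v$ and $S_K$ proportional to $\mu$.
\item There is at most one $K\in\K$ with $S_K=\mu$ and $\gamma(K)\ge1/2$. It exists if $|\mu|\le1/\sqrt{2\pi}$.
\item If $\mu$ is even and $|\mu|<1/\sqrt\pi$, then $S_K=\mu$ has an origin-symmetric solution. For even measures on $S^{n-1}$, $n\ge2$, it suffices that $|\mu|<\kappa_n$.
\end{enumerate}
None of the three constants can be increased.
\end{theorem}

Finally, we return to the solvability condition sought in \cite{CHLZ}. For a probability measure $\mu$ on $S^{n-1}$, let $t(\mu)$ be the supremum of all $t$ for which $S_K=t\mu$ has a solution. We will see that every $t\in(0,t(\mu))$ admits one. Let $\psi_\mu$ be the Brenier potential of $\mu$, that is, the convex function with Gaussian mean zero whose gradient pushes the Gaussian measure to $\mu$. We measure the concentration of $\mu$ by
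\[
\alpha(\mu)=\sup_{\Lip(f)\le1}\int\Big|f-\int f\,d\mu\Big|\,d\mu.
\]

\begin{theorem}\label{thm:crit}
Let $\mu_k$ be probability measures on $S^{n_k-1}$ with $\alpha(\mu_k)\to0$. Suppose that the laws of $\psi_{\mu_k}$ under $\gamma$ converge to a law with distribution function $F$. Then
\[
t(\mu_k)\to\Lip(F)\in(0,\infty].
\]
\end{theorem}

Since $\Var\psi_\mu\le1$, the laws always converge along a subsequence. Thus, for concentrated data, the critical mass is the largest value of the limiting density of the Brenier potential. Here is an explicit case.

\begin{coro}\label{cor}
Let $\mu_n$ be probability measures on $S^{n-1}$ whose entropy relative to the uniform probability measure is $o(n)$, and let $\varepsilon>0$. For large $n$, the equation $S_K=t\mu_n$ has a solution if $0<t\le1/\sqrt\pi-\varepsilon$, and has none if $t\ge1/\sqrt\pi+\varepsilon$.
\end{coro}

The idea of the proof of Theorem \ref{thm:stab} is to replace $\int h_K\,d\mu$ by the value of a transport problem. Its source is the Gaussian measure conditioned on $K$, and its target is a large atom at the origin together with a dilated copy of $\mu$. This value can be of order $\sqrt n$, but its mixed differences in $(K,\mu)$ are bounded independently of $n$. Combining entropy with maximal correlation in this way goes back to Santambrogio's treatment \cite{San} of the moment measures of Cordero-Erausquin--Klartag \cite{CK}. Log-concavity was used to prove stability of transport potentials, with dimensional constants, by Delalande--M\'erigot \cite{DM}. The dimension-free estimate that we need is proved in Section \ref{sec:pot}.

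\section{Preliminaries}\label{sec:pre}

We write $\varphi$ and $\Phi$ for the standard normal density and distribution function, and $I=\varphi\circ\Phi^{-1}$. The symbol $\gamma$ also denotes the Gaussian measure on $\R^n$, and $B$ is the unit ball. The Wasserstein distances are $W_1$ and $W_2$. If $\sigma(A)>0$, then $\sigma_A$ is $\sigma$ conditioned on $A$. Throughout, $M\ge1$, and $C_M$ is a constant depending only on $M$ that may change from line to line.

Call a probability measure $\sigma=e^{-V}\gamma$ on $\R^n$ \emph{admissible} if $V:\R^n\to\R$ is convex. For such $\sigma$, convex sets $A,A'$ of positive measure and $0\le t\le1$, we have
\begin{gather}
\log\sigma((1-t)A+tA')\ge(1-t)\log\sigma(A)+t\log\sigma(A')+\tfrac{t(1-t)}2W_2^2(\sigma_A,\sigma_{A'}),\label{BM}\\
\Var_{\sigma_A}f\le\Lip(f)^2,\label{Poi}\\
W_2^2(\rho,\sigma)\le2\Ent(\rho\,|\,\sigma)\quad\text{for every probability measure }\rho.\label{Tal}
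\end{gather}
Inequality \eqref{BM} is the uniform displacement convexity of entropy applied to $\sigma_A$ and $\sigma_{A'}$. Inequality \eqref{Poi} follows from the Brascamp--Lieb inequality \cite{BL}, and \eqref{Tal} is Talagrand's inequality. We refer to \cite{Vil} for these and for the basic facts on optimal transport. We also use Ehrhard's inequality \cite{Ehr}, which says that $\Phi^{-1}\circ\gamma$ is concave under Minkowski combinations of convex sets in $\R^n$, and its consequence $|S_K|\ge I(\gamma(K))$.

A \emph{cylindrical field} is a map $\xi\in C_b^1(\R^m;\R^m)$, for some $m$, regarded as a function of the first $m$ coordinates. Put $\dv_\gamma\xi=\dv\xi-x\cdot\xi$. The Gaussian perimeter of a Borel set $E\subset\R^{\mathbb N}$ is
\[
P(E)=\sup\Big\{\int_E\dv_\gamma\xi\,d\gamma:\ \xi\text{ cylindrical},\ |\xi|\le1\Big\}.
\]
It is lower semicontinuous under convergence in measure. If $P(E)<\infty$, then by \cite{FH,AMMP} there are a measure $P_E$ of mass $P(E)$ and a Borel map $\nu_E$ with values in $\Sp$ such that
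\begin{equation}\label{GG}
\int_E\dv_\gamma\xi\,d\gamma=\int\xi\cdot\nu_E\,dP_E
\end{equation}
for all cylindrical $\xi$. By definition, $S_E$ is the image of $P_E$ under $\nu_E$.

A \emph{polyhedron} is an intersection of finitely many closed half-spaces of some $\R^n$, with nonempty interior. Given distinct $u_1,\dots,u_N\in S^{n-1}$ and $h\in\R^N$, let
\[
[h]=\{x:\ x\cdot u_i\le h_i\text{ for all }i\},\qquad P_i(h)=S_{[h]}(\{u_i\}).
\]
For real $t$, the vector $h+t$ has entries $h_i+t$. Where $\gamma([h])$ is positive, it is a $C^1$ function of $h$ with partial derivatives $P_i(h)$. By Pr\'ekopa's theorem, both $\gamma([h])$ and $P_i(h)$ are log-concave in $h$ there. For a finitely supported measure $\mu$ and a convex set $L$ with support function $h_L$, put
\[
E_\mu(L)=\int h_L\,d\mu-\log\gamma(L).
\]

\begin{lemma}\label{lem:disc}
Let $\mu$ be a finitely supported measure on $S^{n-1}$. There is exactly one polyhedron $K$ with $\mu_K=\mu$. Every convex set $L\subset\R^n$ of positive measure satisfies
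\begin{equation}\label{coer}
E_\mu(L)\ge E_\mu(K)+\tfrac12W_2^2(\gamma_K,\gamma_L).
\end{equation}
\end{lemma}
\begin{proof}
If $\mu=0$, take $K=\R^n$ and use \eqref{Tal}. Otherwise write $\mu=\sum\mu_i\delta_{u_i}$ with $\mu_i>0$. The function $\sum\mu_ih_i-\log\gamma([h])$ is convex and lower semicontinuous. It is coercive because $\gamma([h])\le\Phi(\min h_i)$, so it has a minimizer. Its critical points are exactly the support vectors of the polyhedra with $\mu_K=\mu$.

Any such $K$ minimizes $E_\mu$, since $L\subset[(h_L(u_i))_i]$. Compare $K$ with $(1-t)K+tL$, use \eqref{BM}, and let $t\to0$. This gives \eqref{coer}, which in turn gives uniqueness.
\end{proof}

\begin{lemma}\label{lem:vol}
Let $K,L$ be polyhedra with $|\mu_K|,|\mu_L|\le M$. Then $\gamma(K)\ge v_M$ for a constant $v_M>0$ depending only on $M$, and
\begin{align}
\gamma(K+rB)&\le e^{Mr}\gamma(K)\qquad(r\ge0),\label{growth}\\
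\gamma(K\triangle L)&\le C_MW_2(\gamma_K,\gamma_L)^{2/3}.\label{TV}
\end{align}
\end{lemma}
\begin{proof}
We have $I(\gamma(K))\le M\gamma(K)$, and $I(v)/v\to\infty$ as $v\to0$. This gives $v_M$. Inequality \eqref{growth} is \eqref{coer} applied to $K+rB$.

Let $W=W_2(\gamma_K,\gamma_L)$; we may assume $0<W\le1$. By Markov's inequality, the complement of $K+rB$ has $\gamma_L$-measure at most $W^2/r^2$. Hence $\gamma(L\setminus K)\le e^{Mr}-1+W^2/r^2$. Take $r=W^{2/3}$, and then exchange $K$ and $L$.
\end{proof}

\section{A dimension-free estimate for transport potentials}\label{sec:pot}

Let $\sigma$ be an absolutely continuous probability measure on $\R^n$ with finite first moment. Let $\pi=\sum m_i\delta_{y_i}$ be a probability measure with finitely many atoms and all $m_i>0$. The \emph{maximal correlation} $T(\sigma,\pi)$ is the largest mean of $x\cdot y$ over all couplings of $\sigma$ and $\pi$. By Kantorovich duality,
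\begin{equation}\label{dual}
T(\sigma,\pi)=\min_h\Big\{\int\max_i(x\cdot y_i-h_i)\,d\sigma(x)+\sum m_ih_i\Big\}.
\end{equation}
For a minimizer $h$, we call $\psi=\max_i(x\cdot y_i-h_i)$ a \emph{potential} from $\sigma$ to $\pi$. If the $y_i$ are distinct, the convex cells $C_i(h)=\{\psi=x\cdot y_i-h_i\}$ have measures $m_i$ and describe the unique optimal coupling. If moreover $\sigma$ is admissible, then $\psi$ and $h$ are unique up to an additive constant.

\begin{theorem}\label{thm:pot}
Let $\sigma$ be admissible, and let $\psi,\psi'$ be potentials from $\sigma$ to finitely supported probability measures $\pi,\pi'$. Then
\[
\Var_\sigma(\psi-\psi')\le2W_2^2(\pi,\pi').
\]
\end{theorem}
\begin{proof}
\emph{Step 1: changing the masses.} Fix distinct points $y_i$ and two positive probability vectors $m,\tilde m$. Let $h,\tilde h$ be the corresponding minimizers in \eqref{dual}, and let $b_i,\tilde b_i$ be the $\sigma$-barycenters of their cells. The inequalities defining a cell are linear in $(x,h)$, so
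\[
C_i\big(\tfrac12(h+\tilde h)\big)\supset\tfrac12C_i(h)+\tfrac12C_i(\tilde h).
\]
The cells on the left have total measure $1$. By \eqref{BM}, $\sum\sqrt{m_i\tilde m_i}\,e^{|b_i-\tilde b_i|^2/8}\le1$, and therefore
\begin{equation}\label{bary}
\sum\sqrt{m_i\tilde m_i}\,|b_i-\tilde b_i|^2\le8\Big(1-\sum\sqrt{m_i\tilde m_i}\Big).
\end{equation}

\emph{Step 2: moving the points.} Let $\sum m_i\delta_{(y_i,y_i')}$ be a $W_2$-optimal coupling of $\pi$ and $\pi'$, with distinct atoms. Put $w_i=y_i'-y_i$ and $y_i(t)=y_i+tw_i$. Since the coupling is monotone, the points $y_i(t)$ are distinct for $0<t<1$. Write $\|\cdot\|$ for the norm of $L^2(m)$, so that $\|w\|=W_2(\pi,\pi')$.

Let $T(m,t)=T(\sigma,\sum m_i\delta_{y_i(t)})$. Let $h(t)$ be its minimizer, normalized by $\sum m_ih_i(t)=0$, and let $b_i(t)$ be the barycenters. As a maximum over couplings, $T(m,t)$ is convex in $t$, with derivative $\sum m_ib_i(t)\cdot w_i$ almost everywhere. By \eqref{dual} and uniqueness of the minimizer, it is differentiable in $m$ along the simplex, with gradient $h(t)$.

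Take $\chi$ with $\sum m_i\chi_i=0$, and put $\tilde m_i=m_i(1+\eta\chi_i)$ for small $\eta>0$. For $0<t_0<t_1<1$,
\[
\Big[T(\tilde m,t)-T(m,t)\Big]_{t_0}^{t_1}
=\int_{t_0}^{t_1}\Big(\eta\sum m_i\chi_i\,b_i\cdot w_i+\sum\tilde m_i(\tilde b_i-b_i)\cdot w_i\Big)dt.
\]
The right side of \eqref{bary} equals $\eta^2\|\chi\|^2+o(\eta^2)$ and does not depend on $t$. So the last sum has absolute value at most $\eta\|\chi\|\|w\|+o(\eta)$, uniformly in $t$. Dividing by $\eta$ and letting $\eta\to0$, we get
\[
\Big|\sum m_i\chi_i\Big(h_i(t_1)-h_i(t_0)-\int_{t_0}^{t_1}b_i\cdot w_i\,dt\Big)\Big|\le(t_1-t_0)\|\chi\|\|w\|.
\]
The $b_i(t)$ are bounded and $\chi$ is arbitrary. Hence $h$ is Lipschitz on $(0,1)$, and for almost every $t$,
\begin{equation}\label{hdot}
\Var_m(\dot h_i-b_i\cdot w_i)\le\|w\|^2.
\end{equation}

\emph{Step 3: conclusion.} Let $\psi_t=\max_i(x\cdot y_i(t)-h_i(t))$. Inside the $i$th cell, $\partial_t\psi_t=x\cdot w_i-\dot h_i$. Splitting the variance according to the cells and using \eqref{Poi} and \eqref{hdot}, we find
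\[
\Var_\sigma(\partial_t\psi_t)=\sum m_i\Var_{\sigma_{C_i}}(x\cdot w_i)+\Var_m(b_i\cdot w_i-\dot h_i)\le2\|w\|^2.
\]
The limits $h(0+)$ and $h(1-)$ are minimizers in \eqref{dual} by continuity, so $\psi_0$ and $\psi_1$ agree with $\psi$ and $\psi'$ up to constants. Integration in $t$ finishes the proof.
\end{proof}

Theorem \ref{thm:pot} extends to Brenier potentials of compactly supported measures. Indeed, the mean-zero potentials of discrete approximations are convex, uniformly Lipschitz and Cauchy in $L^2(\sigma)$, so their gradients converge almost everywhere.

We now bound the mixed differences of $T$.

\begin{lemma}\label{lem:four}
Let $K$ be a polyhedron with $|\mu_K|\le M$. For finitely supported probability measures $\pi,\pi'$,
\[
\big|T(\gamma_K,\pi)-T(\gamma_K,\pi')-T(\gamma,\pi)+T(\gamma,\pi')\big|\le11\sqrt2\,M\,W_2(\pi,\pi').
\]
\end{lemma}
\begin{proof}
Let $D=\operatorname{dist}(\cdot,K)$. The probability measures $\sigma_s\propto e^{-sD}\gamma$, $s\ge0$, are admissible. We have $\sigma_0=\gamma$, and $\sigma_s\to\gamma_K$ in $W_1$ as $s\to\infty$. Let $\psi_s,\psi_s'$ be potentials from $\sigma_s$ to $\pi,\pi'$. By \eqref{dual},
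\[
T(\sigma_r,\pi)-T(\sigma_s,\pi)\le\int\psi_s\,d(\sigma_r-\sigma_s)\qquad(r,s\ge0).
\]
The $\psi_s$ are uniformly Lipschitz. So $s\mapsto T(\sigma_s,\pi)$ is Lipschitz, with derivative $-\Cov_{\sigma_s}(\psi_s,D)$ almost everywhere, and it tends to $T(\gamma_K,\pi)$. By Theorem \ref{thm:pot}, the quantity to be estimated is at most
\[
\int_0^\infty|\Cov_{\sigma_s}(\psi_s-\psi_s',D)|\,ds\le\sqrt2\,W_2(\pi,\pi')\int_0^\infty\sqrt{\Var_{\sigma_s}D}\,ds.
\]

By \eqref{Poi}, $\Var_{\sigma_s}D\le1$. For $a>M$, \eqref{growth} gives
\[
\int_{\{D>0\}}e^{-aD}d\gamma=\int_0^\infty ae^{-ar}\big(\gamma(K+rB)-\gamma(K)\big)dr\le\frac{M\gamma(K)}{a-M}.
\]
Let $s\ge2M$. Since $D^2e^{-sD/4}\le9/s^2$, the choice $a=3s/4$ yields $\int D^2d\sigma_s\le36M/s^3$. Thus $\int_0^\infty\sqrt{\Var_{\sigma_s}D}\,ds\le2M+9\le11M$.
\end{proof}

\section{Estimating the distance between two polyhedra}

For $\mu=\sum\mu_i\delta_{u_i}$ with $|\mu|\le M$, and $0<\varepsilon\le1/(2M)$, define
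\[
\pi_\mu=(1-\varepsilon|\mu|)\delta_0+\varepsilon\sum\mu_i\delta_{u_i/\varepsilon},\qquad
G_\mu(L)=T(\gamma_L,\pi_\mu)-\log\gamma(L).
\]
Since $x\cdot u_i\le h_L(u_i)$ on $L$, we have $G_\mu\le E_\mu$. The next lemma shows that the smaller functional still satisfies \eqref{coer}, up to an error that is independent of the dimension.

\begin{lemma}\label{lem:G}
Let $K$ be the polyhedron with $\mu_K=\mu$. For every polyhedron $L$,
\[
G_\mu(L)\ge G_\mu(K)+\tfrac14W_2^2(\gamma_K,\gamma_L)-2\varepsilon M.
\]
\end{lemma}
\begin{proof}
After adding a constant, a potential from $\gamma_L$ to $\pi_\mu$ has the form
\[
\psi(x)=\max\Big\{0,\ \max_i\frac{x\cdot u_i-h_i}{\varepsilon}\Big\}.
\]
Then $T(\gamma_L,\pi_\mu)=\int\psi\,d\gamma_L+\sum\mu_ih_i$. Let $Z=\int e^{-\psi}d\gamma$. The measure $\rho=Z^{-1}e^{-\psi}\gamma$ is admissible, so \eqref{Tal} gives
\begin{equation}\label{G1}
G_\mu(L)=\Ent(\gamma_L\,|\,\rho)-\log Z+\sum\mu_ih_i\ge\tfrac12W_2^2(\gamma_L,\rho)-\log Z+\sum\mu_ih_i.
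\end{equation}

Let $A_t=[h+\varepsilon t]$. Since $e^{-\psi}=\int_0^\infty e^{-t}\mathbf 1_{A_t}dt$, the measure $\rho$ is the mixture of the $\gamma_{A_t}$ with weights $p(t)=Z^{-1}e^{-t}\gamma(A_t)$. Where $p(t)>0$, put $\omega(t)=W_2^2(\gamma_{A_t},\gamma_K)$. By \eqref{coer},
\[
\gamma(A_t)e^{\omega(t)/2}\le\exp\Big(\sum\mu_ih_i+\varepsilon|\mu|t-E_\mu(K)\Big).
\]
Multiply by $e^{-t}$ and integrate. As $-\log(1-\varepsilon|\mu|)\le2\varepsilon M$, we obtain
\[
\log Z+\log\int p(t)e^{\omega(t)/2}dt\le\sum\mu_ih_i-E_\mu(K)+2\varepsilon M.
\]
By Jensen's inequality and the convexity of $W_2^2$ under mixtures, the second term on the left is at least $\frac12W_2^2(\rho,\gamma_K)$. Together with \eqref{G1}, this gives
\[
G_\mu(L)\ge E_\mu(K)+\tfrac12W_2^2(\gamma_L,\rho)+\tfrac12W_2^2(\rho,\gamma_K)-2\varepsilon M.
\]
The triangle inequality and $E_\mu\ge G_\mu$ complete the proof.
\end{proof}

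\begin{prop}\label{prop:poly}
Theorem \ref{thm:stab} holds for polyhedra.
\end{prop}
\begin{proof}
Regard $K$ and $L$ as polyhedra in the same $\R^n$. Let $\mu=\mu_K$, $\mu'=\mu_L$ and $d=d(\mu,\mu')\le2M$. We may assume $d>0$.

A $1$-Lipschitz function vanishing at the origin is bounded by $1$ on the sphere. So, by Kantorovich--Rubinstein duality, the images of $\pi_\mu$ and $\pi_{\mu'}$ under $y\mapsto\varepsilon y$ are at $W_1$-distance at most $\varepsilon d$. They are supported in the unit ball, and it follows that
\[
W_2^2(\pi_\mu,\pi_{\mu'})\le2d/\varepsilon.
\]
Apply Lemma \ref{lem:G} to $\mu$ and to $\mu'$, and add. The logarithms cancel, leaving
\[
\tfrac12W_2^2(\gamma_K,\gamma_L)\le4\varepsilon M+\big[T(\gamma_L,\pi_\mu)-T(\gamma_L,\pi_{\mu'})\big]-\big[T(\gamma_K,\pi_\mu)-T(\gamma_K,\pi_{\mu'})\big].
\]
By Lemma \ref{lem:four}, both brackets are within $22M\sqrt{d/\varepsilon}$ of $T(\gamma,\pi_\mu)-T(\gamma,\pi_{\mu'})$. The choice $\varepsilon=(2M)^{-4/3}d^{1/3}$ gives $W_2^2(\gamma_K,\gamma_L)\le C_Md^{1/3}$. Now use \eqref{TV}.
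\end{proof}

\section{Existence and uniqueness of solutions on Wiener space}

The first lemma is a form of Reshetnyak's continuity theorem.

\begin{lemma}\label{lem:Resh}
If $\gamma(E_k\triangle E)\to0$ and $P(E_k)\to P(E)<\infty$, then $S_{E_k}\to S_E$ weakly.
\end{lemma}
\begin{proof}
Let $g$ be $1$-Lipschitz on $\ell^2$ with $|g|\le1$, and let $\eta>0$. Choose a cylindrical field $\xi$ with $|\xi|\le1$ and $\int_E\dv_\gamma\xi\,d\gamma>P(E)-\eta$. Choose a $C_b^1$ function $\tilde g$ within $\eta$ of $g$ on the finite-dimensional range of $\xi$.

Let $A$ be $E$, or $E_k$ with $k$ large. Then $\int(1-\xi\cdot\nu_A)dP_A<\eta$. Moreover, $|\nu_A-\xi|^2\le2(1-\xi\cdot\nu_A)$ and
\[
|g(\nu_A)-\tilde g(\xi)\,\xi\cdot\nu_A|\le|\nu_A-\xi|+(1-\xi\cdot\nu_A)+\eta.
\]
By \eqref{GG},
\[
\Big|\int g\,dS_A-\int_A\dv_\gamma(\tilde g(\xi)\xi)\,d\gamma\Big|\le\sqrt{2\eta P(A)}+\eta+\eta P(A).
\]
The second integral converges as $E_k\to E$, and $\eta$ is arbitrary.
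\end{proof}

\begin{lemma}\label{lem:app}
For every $K\in\K$ there are polyhedra $K_k$ with $\gamma(K_k\triangle K)\to0$ and $S_{K_k}\to S_K$ weakly.
\end{lemma}
\begin{proof}
Let $f_k$ be the conditional expectation of $\mathbf 1_K$ given the first $k$ coordinates. Thus $f_k(x)$ is the Gaussian measure of the section of $K$ over $x\in\R^k$. It is log-concave, because $\gamma$ is a log-concave measure on $\R^{\mathbb N}$ \cite{Bor}. Also $f_k\to\mathbf 1_K$ in $L^1$.

Testing with fields on $\R^k$ shows that the Gaussian total variation of $f_k$ is at most $P(K)$. By the coarea formula, $\int_0^1P(\{f_k>t\})\,dt\le P(K)$. Put $\eta_k=\|f_k-\mathbf 1_K\|_1^{1/2}+1/k$. For large $k$ there is $t_k\in(\eta_k,1-\eta_k)$ such that the convex set $A_k=\{f_k>t_k\}$ satisfies
\[
P(A_k)\le\frac{P(K)}{1-2\eta_k},\qquad\gamma(A_k\triangle K)\le\frac{\|f_k-\mathbf 1_K\|_1}{\eta_k}\le\eta_k.
\]
Intersect $A_k$ with a large ball in $\R^k$ and approximate it by a polytope $K_k$, with errors at most $1/k$ in measure and in perimeter. By lower semicontinuity, $P(K_k)\to P(K)$. Now apply Lemma \ref{lem:Resh}.
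\end{proof}

Theorem \ref{thm:stab} follows from Proposition \ref{prop:poly} and Lemma \ref{lem:app}. In particular, the map $K\mapsto\mu_K$ is injective.

For surjectivity we must show that no perimeter is lost in a limit. Fix a unit vector $e\in\R^m$, and write $x=y+se$ with $y\cdot e=0$. Let $\gamma'$ be the law of $y$. For $A\in\K$, let $\ell_A(y)\in[0,\infty]$ be the length of the interval $\{s:y+se\in A\}$. If $\ell_A(y)>0$, denote the endpoints by $a<b$ and put $p_A(y)=\varphi(a)+\varphi(b)$, where $\varphi(\pm\infty)=0$. Otherwise put $p_A(y)=0$.

Integration by parts in $s$ and \eqref{GG} show that the signed measures
\[
(\nu_A\cdot e)P_A\quad\text{and}\quad\int_{\{\ell_A>0\}}\big(\varphi(b)\delta_{y+be}-\varphi(a)\delta_{y+ae}\big)\,d\gamma'(y)
\]
agree on cylindrical functions, so they are equal. Taking total variations,
\begin{equation}\label{slice}
\int|u\cdot e|\,dS_A(u)=\int p_A\,d\gamma'\le2\varphi(0)<1.
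\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\mu$ be a finite measure on $\Sp$. Choose finitely supported measures $\mu_k$ on finite-dimensional coordinate spheres, with $d(\mu_k,\mu)\to0$ and $|\mu_k|\le M$. Let $K_k$ be the polyhedra given by Lemma \ref{lem:disc}. By Proposition \ref{prop:poly}, we may pass to a subsequence with $\sum\gamma(K_k\triangle K_{k+1})<\infty$. Then
\[
K=\bigcup_j\bigcap_{k\ge j}K_k
\]
is a convex Borel set, and $\mathbf 1_{K_k}\to\mathbf 1_K$ almost everywhere. We have $\gamma(K)\ge v:=v_M$ and $P(K)\le M$, so $K\in\K$.

Fix $e$ as above. We claim that
\begin{equation}\label{noloss}
\int p_{K_k}d\gamma'\to\int p_K\,d\gamma'.
\end{equation}
We first show that short chords are rare. The function $\ell_{K_k}$ is concave on the projection of $K_k$, so $N_k(r)=\gamma'(\ell_{K_k}>r)$ is log-concave for $r\ge0$. From $v\le\gamma(K_k)\le N_k(v)+v\varphi(0)$ we get $N_k(v)\ge v/2$. For $0<r<v$, log-concavity gives $N_k(r)\ge N_k(0)(v/2)^{r/v}$. Hence
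\begin{equation}\label{short}
\gamma'(0<\ell_{K_k}\le r)\le1-(v/2)^{r/v}\qquad\text{for all }k.
\end{equation}

For almost every $y$, the chords of $K_k$ converge in measure to the chord of $K$. If $\ell_K(y)>0$, then the endpoints converge and $p_{K_k}(y)\to p_K(y)$. If $\ell_K(y)=0$, then those chords that are longer than $r$ escape to infinity, so $p_{K_k}\mathbf 1_{\{\ell_{K_k}>r\}}\to0$ at $y$. By dominated convergence, $\limsup_k\int|p_{K_k}-p_K|\,d\gamma'$ is at most the right side of \eqref{short}. Letting $r\to0$ proves \eqref{noloss}.

By \eqref{slice} and \eqref{noloss},
\[
\int|u\cdot e|\,dS_K(u)=\gamma(K)\int|u\cdot e|\,d\mu(u).
\]
Averaging over $e\in S^{m-1}$ replaces $|u\cdot e|$ by a constant multiple of $(u_1^2+\dots+u_m^2)^{1/2}$. Cancel the constant and let $m\to\infty$. We obtain $P(K)=\gamma(K)|\mu|=\lim P(K_k)$. Lemma \ref{lem:Resh} now gives $S_K=\lim\gamma(K_k)\mu_k=\gamma(K)\mu$.

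If $\mu$ is carried by $S^{n-1}$, we may take all the $\mu_k$ on $S^{n-1}$, and then $K$ is a cylinder over a convex set in $\R^n$.
\end{proof}

\section{Existence of solutions to the non-normalized problem}

We record a consequence of Theorems \ref{thm:main} and \ref{thm:stab}.

\begin{lemma}\label{lem:closed}
If $S_{K_k}\to\mu$ weakly and $\gamma(K_k)\ge c>0$, then $\mu=S_K$ for some $K\in\K$ with $\gamma(K)\ge c$.
\end{lemma}
\begin{proof}
Along a subsequence, $\gamma(K_k)\to v\ge c$ and $\mu_{K_k}\to\mu/v$. By Theorem \ref{thm:stab}, the set $K=K(\mu/v)$ has measure $v$. Hence $S_K=\mu$.
\end{proof}

The next lemma will allow us to disregard solutions of very small volume.

\begin{lemma}\label{lem:q}
For $K\in\K$ and $0<q<1$ there is $L\in\K$ with $S_L=qS_K$ and $\gamma(L)\ge1-q$.
\end{lemma}
\begin{proof}
By Lemmas \ref{lem:app} and \ref{lem:closed}, we may assume that $K=[g]$ is a polyhedron with at least one facet, and that all $s_i=P_i(g)$ are positive. Let $h$ maximize $\gamma([h])-q\sum s_ih_i$ subject to $h_i\ge g_i$ for all $i$. If $h_i=g_i$, then the $i$th facet of $[h]$ contains that of $K$. Then $P_i(h)\ge s_i>qs_i$, which contradicts maximality. So $z=h-g$ has positive entries, and $L=[h]$ satisfies $S_L=qS_K$.

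By log-concavity, $P_i(g+tz)\ge s_iq^t$ for $0\le t\le1$, and $P_i(g+tz)\le s_iq^t$ for $t\ge1$. Put $A=\sum s_iz_i/\log(1/q)$. Integrating the derivative of $\gamma([g+tz])$ over the two ranges gives $\gamma(L)\ge A(1-q)$ and $1-\gamma(L)\le Aq$. Hence $\gamma(L)\ge1-q$.
\end{proof}

For a probability measure $\mu$ on $\Sp$, put
\[
v_\mu(\lambda)=\gamma(K(\lambda\mu)),\qquad\lambda\ge0.
\]
This function is continuous by Theorem \ref{thm:stab}. It equals $1$ at $0$ and is less than $1$ elsewhere. The solutions of $S_K=t\mu$ are exactly the sets $K(\lambda\mu)$ with
\begin{equation}\label{scalar}
\lambda v_\mu(\lambda)=t.
\end{equation}
In particular, the values of $t$ that admit a solution form an interval starting at $0$.

\begin{proof}[Proof of Theorem \ref{thm:non}]
We normalize $\mu$ to be a probability measure and study $S_K=t\mu$.

Suppose first that $\mu$ is finitely supported on some $S^{n-1}$. Let $0<\lambda<\lambda'$. Let $h,h'$ be the support vectors of $K=K(\lambda\mu)$ and $K'=K(\lambda'\mu)$, let $v,v'$ be their measures, and put $a=\sum\mu_ih_i$ and $a'=\sum\mu_ih_i'$. Since $K\ne K'$, \eqref{coer} gives
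\[
\lambda(a-a')<\log(v/v')<\lambda'(a-a').
\]
Thus $a>a'$ and $v>v'$. Moreover, $E_{\lambda\mu}(K')-E_{\lambda\mu}(K)\le\log(v/v')$. By \eqref{coer} and \eqref{TV}, with $M=\max(1,\lambda')$,
\begin{equation}\label{strict}
\gamma(K\triangle K')\le C_M\big(\log(v/v')\big)^{1/3}.
\end{equation}
By Ehrhard's inequality, $s\mapsto\Phi^{-1}(\gamma([(1-s)h+sh']))$ is concave. Its derivatives at $0$ and $1$ are $\lambda v(a'-a)/I(v)$ and $\lambda'v'(a'-a)/I(v')$. Together with the isoperimetric inequality, this gives
\begin{equation}\label{mono}
1\le\frac{\lambda v}{I(v)}\le\frac{\lambda'v'}{I(v')}.
\end{equation}
By Theorem \ref{thm:stab}, the inequalities $v\ge v'$, \eqref{strict} and \eqref{mono} extend to every $\mu$.

(1) By \eqref{strict}, $v_\mu$ is strictly decreasing. Choose $e$ with $\int|u\cdot e|\,d\mu>0$. Then \eqref{slice} shows that $\lambda v_\mu(\lambda)$ is bounded. So $v_\mu(\lambda)\to0$ as $\lambda\to\infty$, and $v_\mu$ takes each value in $(0,1)$ exactly once.

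(2) On the interval where $v_\mu\ge1/2$, the function $I(v_\mu(\lambda))$ is strictly increasing. By \eqref{mono}, so is $\lambda v_\mu(\lambda)$. At the right endpoint the latter is at least $I(1/2)=1/\sqrt{2\pi}$. Now use \eqref{scalar}.

(3) Let $\mu$ be even and finitely supported, with support spanning $\R^n$, $n\ge2$. The sets $K(\lambda\mu)$ are origin-symmetric polytopes that depend continuously on $\lambda>0$. They contain arbitrarily large centered balls as $\lambda\to0$. They shrink to the origin as $\lambda\to\infty$, because \eqref{coer} gives $\int h_{K(\lambda\mu)}d\mu\le r-\lambda^{-1}\log\gamma(rB)$ for every $r>0$.

Under mean curvature flow, a smooth, uniformly convex, origin-symmetric body $A$ shrinks to a round point at the origin, at some time $\tau(A)$; see \cite{GH,Hui1}. If $\tau(A)=1/2$, Huisken's monotonicity formula \cite{Hui2} says that $P(A)\ge\kappa_n$. The function $\tau$ is monotone under inclusion and homogeneous of degree $2$. So it extends continuously to all origin-symmetric convex bodies, and the implication remains true for them. For some $\lambda$ we have $\tau(K(\lambda\mu))=1/2$. Therefore $S_K=\kappa_n\mu$ is solvable.

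By Lemma \ref{lem:q}, for $0<t<\kappa_n$ the equation $S_K=t\mu$ has a solution with $\gamma(K)\ge1-t/\kappa_n\ge1-t\sqrt\pi$. Every even probability measure is a weak limit of measures of the above kind, with $n$ fixed if it is carried by $S^{n-1}$. Both assertions follow from Lemma \ref{lem:closed}. The solutions are symmetric by Theorem \ref{thm:main}.

For sharpness, note that the solutions for a Dirac mass are half-spaces, whose perimeter is at most $1/\sqrt{2\pi}$. By Theorem \ref{thm:main}, the solutions for the uniform measure on $S^{n-1}$ are rotation invariant. So they are centered balls, whose perimeter is at most $\kappa_n$.
\end{proof}

\section{Solvability in high dimensions}

We first show that, for concentrated data, solutions are close to sublevel sets of the Brenier potential. Write $\psi_k=\psi_{\mu_k}$ and $v_k=v_{\mu_k}$.

\begin{lemma}\label{lem:level}
Assume the hypotheses of Theorem \ref{thm:crit}, and let $\lambda>0$. Every limit point of $v_k(\lambda)$ has the form $F(c_*)$, where $c_*$ maximizes $\log F(c)-\lambda c$.
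\end{lemma}
\begin{proof}
By Theorems \ref{thm:stab} and \ref{thm:pot}, we may replace $\mu_k$ by a finitely supported probability measure within $W_2$-distance $1/k$. This changes $\alpha(\mu_k)$ by at most $2/k$. Then $\psi_k=\max_i(x\cdot u_i-g_i)$, and $F_k(c)=\gamma([g+c])$ is its distribution function. Since $|\nabla\psi_k|=1$, the coarea formula gives
\begin{equation}\label{coarea}
\int_\R S_{[g+t]}\,dt=\mu_k.
\end{equation}

The function $\log F_k(c)-\lambda c$ is concave and tends to $-\infty$ at both ends of its domain. Let $c_k$ be a maximizer, and fix $0<\eta<1$. There is $c$ with $c\le c_k\le c+\eta$ and $F_k(c+\eta)=e^{\lambda\eta}F_k(c)$. Put
\[
L=[g+c+\eta],\qquad\omega=\frac1\eta\int_c^{c+\eta}\mu_{[g+t]}\,dt,\qquad M=\max(1,\lambda).
\]
As $|\mu_{[g+t]}|=(\log F_k)'(t)$, we have $|\omega|=\lambda$ and $|\mu_L|\le\lambda$. Hence $F_k(c)\ge e^{-\lambda}v_M$. By \eqref{coarea}, $\omega\le C_M\mu_k/\eta$, and therefore
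\begin{equation}\label{close}
d(\omega,\lambda\mu_k)\le\sup_{\Lip(f)\le1}\int\Big|f-\int f\,d\mu_k\Big|\,d\omega\le\frac{C_M\alpha(\mu_k)}{\eta}.
\end{equation}

Let $A=K(\omega)$. For $c\le t\le c+\eta$, inequality \eqref{coer} for the polyhedron $[g+t]$ gives
\[
\log\gamma(A)\le\log F_k(t)+\int(h_A-g-t)\,d\mu_{[g+t]}\le\log\gamma(L)+\int(h_A-g-c)\,d\mu_{[g+t]}.
\]
Averaging in $t$, we get $E_\omega(L)\le E_\omega(A)+\lambda\eta$. By \eqref{coer} and \eqref{TV}, $\gamma(L\triangle A)\le C_M\eta^{1/3}$. By \eqref{close} and Theorem \ref{thm:stab}, $\gamma(A\triangle K(\lambda\mu_k))\to0$ as $k\to\infty$. Also $|\gamma(L)-F_k(c_k)|\le\lambda\eta$. Since $\eta$ is arbitrary,
\[
v_k(\lambda)-F_k(c_k)\to0.
\]

The $c_k$ are bounded below, because $F_k(c_k)\ge e^{-\lambda}v_M$ and the laws are tight. They are bounded above by maximality. Pass to a subsequence with $c_k\to c_*$ and $F_k(c_k)\to w$. Then $w\le F(c_*)$, and $F(c)\le we^{\lambda(c-c_*)}$ at all continuity points $c$ of $F$. By right continuity this holds for every $c$. So $w=F(c_*)$, and $c_*$ is a maximizer.
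\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
The function $F$ is log-concave, being a weak limit of log-concave distribution functions. Hence $\Lip(F)$ is the supremum of the left derivatives $F'_-(c)\in[0,\infty]$ over the points where $F(c)>0$.

Take such a point $c$, and let $0<\lambda<F_-'(c)/F(c)$. Every maximizer $c_*$ in Lemma \ref{lem:level} satisfies $c_*\ge c$. By \eqref{scalar},
\[
\liminf t(\mu_k)\ge\liminf\lambda v_k(\lambda)\ge\lambda F(c).
\]
Thus $\liminf t(\mu_k)\ge\Lip(F)$.

Conversely, suppose that $t(\mu_k)>t>0$ along a subsequence, and let $0<q<1$. By Lemma \ref{lem:q} and \eqref{scalar}, there are $\lambda_k\in[qt,qt/(1-q)]$ with $\lambda_kv_k(\lambda_k)=qt$. We may assume that $\lambda_k\to\lambda>0$. By Theorem \ref{thm:stab}, $v_k(\lambda_k)-v_k(\lambda)\to0$. Lemma \ref{lem:level} then gives $qt=\lambda F(c_*)$, where
\[
F(c_*-s)\le e^{-\lambda s}F(c_*)\qquad(s>0).
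\]
So $qt\le F_-'(c_*)\le\Lip(F)$. Letting $q\to1$, we conclude that $\limsup t(\mu_k)\le\Lip(F)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $\theta_n$ be the uniform probability measure on $S^{n-1}$. Talagrand's inequality on the sphere (see \cite{Vil}) gives
\[
W_2^2(\mu_n,\theta_n)\le\frac{2}{n-2}\Ent(\mu_n\,|\,\theta_n)\to0.
\]
Hence $\alpha(\mu_n)\le\alpha(\theta_n)+2W_1(\mu_n,\theta_n)\to0$. The Brenier potential of $\theta_n$ is $|x|$ minus its mean, which converges in law to $N(0,1/2)$. By Theorem \ref{thm:pot}, $\psi_{\mu_n}$ has the same limit. The largest value of the limiting density is $1/\sqrt\pi$, and Theorem \ref{thm:crit} applies.
\end{proof}

When the limit law in Theorem \ref{thm:crit} is normal with variance $s^2$, the critical mass tends to $1/(s\sqrt{2\pi})$. We expect that no other limit law can occur, but we have not proved this.

\begin{conjecture}
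If $\mu_k$ are probability measures on $S^{n_k-1}$ with $\alpha(\mu_k)\to0$, then
\[
\frac1{t(\mu_k)}-\sqrt{2\pi\Var\psi_{\mu_k}}\to0.
\]
\end{conjecture}

\begin{thebibliography}{99}
\bibitem{AMMP} L. Ambrosio, M. Miranda Jr., S. Maniglia, D. Pallara, \emph{BV functions in abstract Wiener spaces}, J. Funct. Anal. 258 (2010).
\bibitem{Ball} K. Ball, \emph{The reverse isoperimetric problem for Gaussian measure}, Discrete Comput. Geom. 10 (1993).
\bibitem{Bor} C. Borell, \emph{Convex measures on locally convex spaces}, Ark. Mat. 12 (1974).
\bibitem{BL} H. J. Brascamp, E. H. Lieb, \emph{On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation}, J. Funct. Anal. 22 (1976).
\bibitem{CHLZ} S. Chen, S. Hu, W. Liu, Y. Zhao, \emph{On the planar Gaussian-Minkowski problem}, arXiv:2303.17389.
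\bibitem{CK} D. Cordero-Erausquin, B. Klartag, \emph{Moment measures}, J. Funct. Anal. 268 (2015).
\bibitem{DM} A. Delalande, Q. M\'erigot, \emph{Quantitative stability of optimal transport maps under variations of the target measure}, Duke Math. J. 172 (2023).
\bibitem{Ehr} A. Ehrhard, \emph{Sym\'etrisation dans l'espace de Gauss}, Math. Scand. 53 (1983).
\bibitem{FLX} Y. Feng, W. Liu, L. Xu, \emph{Existence of non-symmetric solutions to the Gaussian Minkowski problem}, arXiv:2207.06932.
\bibitem{FH} M. Fukushima, M. Hino, \emph{On the space of BV functions and a related stochastic calculus in infinite dimensions}, J. Funct. Anal. 183 (2001).
\bibitem{GH} M. Gage, R. S. Hamilton, \emph{The heat equation shrinking convex plane curves}, J. Differential Geom. 23 (1986).
\bibitem{Hu} J. Hu, \emph{Uniqueness of solutions to the isotropic $L_p$ Gaussian Minkowski problem}, arXiv:2412.12851.
\bibitem{HXZ} Y. Huang, D. Xi, Y. Zhao, \emph{The Minkowski problem in Gaussian probability space}, Adv. Math. 385 (2021).
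\bibitem{HS} D. Hug, R. Schneider, \emph{Stability results involving surface area measures of convex bodies}, Rend. Circ. Mat. Palermo (2) Suppl. 70 (2002).
\bibitem{Hui1} G. Huisken, \emph{Flow by mean curvature of convex surfaces into spheres}, J. Differential Geom. 20 (1984).
\bibitem{Hui2} G. Huisken, \emph{Asymptotic behavior for singularities of the mean curvature flow}, J. Differential Geom. 31 (1990).
\bibitem{IM} M. N. Ivaki, E. Milman, \emph{Uniqueness of solutions to a class of isotropic curvature problems}, Adv. Math. 435 (2023).
\bibitem{KL} L. Kryvonos, D. Langharst, \emph{Weighted Minkowski's existence theorem and projection bodies}, Trans. Amer. Math. Soc. 376 (2023).
\bibitem{LLT} D. Langharst, J. Liu, S. Tang, \emph{The weighted $L^p$ Minkowski problem}, arXiv:2407.20064.
\bibitem{Liv} G. V. Livshyts, \emph{An extension of Minkowski's theorem and its applications to questions about projections for measures}, Adv. Math. 356 (2019).
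\bibitem{Naz} F. Nazarov, \emph{On the maximal perimeter of a convex set in $\R^n$ with respect to a Gaussian measure}, Lecture Notes in Math. 1807, Springer, 2003.
\bibitem{San} F. Santambrogio, \emph{Dealing with moment measures via entropy and optimal transport}, J. Funct. Anal. 271 (2016).
\bibitem{Sch} R. Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed., Cambridge University Press, 2014.
\bibitem{Stone} A. Stone, \emph{A density function and the structure of singularities of the mean curvature flow}, Calc. Var. Partial Differential Equations 2 (1994).
\bibitem{Tang} S. Tang, \emph{Existence of solutions to $L_p$-Gaussian Minkowski problem}, arXiv:2308.08507.
\bibitem{Vil} C. Villani, \emph{Optimal Transport: Old and New}, Springer, 2009.
\end{thebibliography}
\end{document}
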